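# A short proof of Aida's weak Poincaré inequality on rough path domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aida proved a weak Poincaré inequality on every domain of Wiener space that is defined by a locally Lipschitz function of the Brownian rough path and has connected trace on the Cameron–Martin space. We give a short proof of his full theorem. Almost every two points $w,w'$ of the domain are joined inside it by the arc $w\cos\theta+w'\sin\theta$, corrected by one of countably many deterministic Cameron–Martin loops. Integrating along these curves gives the inequality. The only input from rough path theory is the existence of the Brownian rough path.

## 1. The theorem and what is new

### Setting

Let $W$ be the space of continuous paths $[0,1]\to\mathbb R^d$ starting at $0$. Let $\mu$ be Wiener measure and $H$ the Cameron–Martin space, with norm $|h|_H=\|\dot h\|_{L^2}$. Write $P_nx$ for the piecewise linear interpolation of $x$ at the points $j2^{-n}$, and call $T_nx=x-P_nx$ the *tail* of $x$.

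We have $\|T_nx\|_\infty\to0$ for $x\in W$, and $|T_nh|_H\to0$ for $h\in H$. If $w$ is a Brownian motion, then $P_nw$ and $T_nw$ are independent centred Gaussian processes.

Fix $2<p<3$. For a continuous real function $\eta$ on $\{0\le s\le t\le1\}$, put
$$\|\eta\|_q=\sup\Big(\sum_i|\eta_{t_i,t_{i+1}}|^q\Big)^{1/q},$$
where the supremum is over partitions of $[0,1]$. For vector-valued $\eta$, take the maximum over coordinates. We identify a path $x$ with its increments $x_{s,t}=x_t-x_s$. The *lift* of $h\in H$ is
$$S(h)_{s,t}=\Big(h_{s,t},\ \int_s^t h_{s,u}\otimes dh_u\Big).$$
It lies in the Banach space of pairs with norm $\|(\eta_1,\eta_2)\|=\max(\|\eta_1\|_p,\|\eta_2\|_{p/2})$.

Let $X$ be the Borel set of those $x\in W$ for which $S(P_nx)$ converges, and denote the limit by $S(x)$. The construction of the Brownian rough path [10, 12] states that
$$\mu(X)=1.$$
This fact is needed to formulate the theorem, and Aida quotes it from the same sources. Apart from it, we use only elementary Gaussian facts and the Cameron–Martin formula. The latter says that for $h\in H$ the law of $w+h$ has a density $\rho_h$ with respect to $\mu$, and $\|\rho_h\|_{L^2(\mu)}=e^{|h|_H^2/2}$.

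A *cylindrical function* is $f=\phi(\ell_1,\dots,\ell_n)$ with $\ell_i\in W^*$ and $\phi\in C_b^\infty$. Its derivative is $df(x)\in W^*$. Its gradient $Df(x)\in H$ represents the restriction of $df(x)$ to $H$.

For the domain $U$ below, let $\mu_U=\mu(\,\cdot\mid U)$. As in [3], the Dirichlet form $(\mathcal E,\mathrm D(\mathcal E))$ is the closure in $L^2(\mu_U)$ of $\mathcal E(f)=\int|Df|_H^2\,d\mu_U$ on cylindrical functions. For functions on $U$, $\|f\|_\infty$ is the norm of $L^\infty(\mu_U)$.

**Theorem** (Aida [3, Theorem 4.1]). *Let $F:H\to\mathbb R$ satisfy, for every $R>0$,*
$$|F(g)-F(h)|\le C(R)\,\|S(g)-S(h)\|\qquad\text{if }\|S(g)\|,\|S(h)\|\le R.\tag{1}$$

1. *$F$ is continuous on $H$.*
2. *$X+H=X$. For every $x\in X$ the limit $\tilde F(x)=\lim_nF(P_nx)$ exists, and $h\mapsto\tilde F(x+h)$ is continuous on $H$.*
3. *Let $U_F=\{h\in H:F(h)>0\}$ and $U=\{x\in X:\tilde F(x)>0\}$. Then $U_F\ne\emptyset$ if and only if $\mu(U)>0$. If $U_F$ is nonempty and connected, there is a nonincreasing function $\xi:(0,\infty)\to[0,\infty)$ such that*
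$$\operatorname{Var}_{\mu_U}(f)\le\xi(\delta)\,\mathcal E(f)+\delta\|f\|_\infty^2\qquad(\delta>0,\ f\in\mathrm D(\mathcal E)).\tag{2}$$

Aida states the theorem on an $H$-invariant subset of $X$ of full measure. His version follows by restriction.

### Previous work

Inequality (2) is the weak Poincaré inequality of Röckner and Wang [15]. Kusuoka [9] proved an equivalent property for $H$-connected domains whose defining function satisfies an additional smoothness hypothesis. Aida [1] studied the weaker property of irreducibility on such domains.

The only proof of the theorem above that I know is the original one [3]. It has four stages:

- It proves moment estimates for mixed iterated integrals in auxiliary dyadic norms.
- It introduces nonconvex rough path "balls" and shows that they have positive measure.
- It proves (2) on each ball by induction on $d$. This uses the Feyel–Üstünel logarithmic Sobolev inequality on $H$-convex sets [8], a tensorisation lemma for non-product sets, and estimates on the overlap of sections.
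- It covers $U$ by translated balls, determines which of them intersect, and applies perturbation and gluing theorems from [2].

Aida's later work on loop groups [4] also uses iterated integral estimates and coverings by such balls. Chen, Li and Wu [5] obtain explicit rates in a different setting: loop spaces over simply connected compact manifolds of positive Ricci curvature.

### What is new

The proof below needs none of these four stages and no previously known functional inequality. The new step is Lemma 2. We take a curve $\gamma$ in $U$ from $w$ to $w'$ and replace its tail by the tail of the Gaussian rotation $r$:
$$P_m\gamma+T_mr=r+P_m(\gamma-r).$$
For large $m$ the left side stays in $U$. The right side is a rotation plus a Cameron–Martin loop, and one can integrate along such a curve directly. The same argument gives an $L^1$ strengthening of (2), proved in Section 6.

Several ingredients are borrowed. Integration along the rotation is due to Pisier and Maurey [14]. Bounding a variance by joining pairs of points is the canonical path method; see [7]. The positivity argument in Section 3 follows the usual proof of the support theorem [13, 11]. The convergence of tails behind Lemma 1 is known in stronger forms [3, 4, 6]. Here we derive what we need from a sign change, without moment estimates.

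## 2. The lift is quadratic: parts 1 and 2

For $g,h\in H$ define the symmetric bilinear map
$$B(g,h)_{s,t}=\frac12\int_s^t\big(g_{s,u}\otimes dh_u+h_{s,u}\otimes dg_u\big).$$
Since $\int_s^th_{s,u}\otimes dg_u=\int_s^tdh_u\otimes g_{u,t}$, each coordinate of $B(g,h)_{s,t}$ is bounded by $2\|g\|_\infty\int_s^t|\dot h_u|\,du$. For $q\ge1$ the $q$-variation is at most the $1$-variation, so
$$\|h\|_p\le|h|_H,\qquad\|B(g,h)\|_{p/2}\le2\|g\|_\infty|h|_H.\tag{3}$$

For $x,y\in W$, put $B(x,y)=\lim_nB(P_nx,P_ny)$ whenever the limit exists in $\|\cdot\|_{p/2}$. By (3), it exists if one argument is in $H$, and it agrees with the old definition if both are. Moreover (3) remains true for $g\in W$.

A path $x$ belongs to $X$ exactly when $\|T_nx\|_p\to0$ and $B(x,x)$ exists, and then $S(x)=(x,B(x,x))$. In particular, $X$ contains $H$ and is closed under scalar multiplication, and the two definitions of $S$ agree on $H$.

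By (1), the sequence $F(P_nx)$ is Cauchy for $x\in X$. Its limit $\tilde F$ is Borel and equals $F$ on $H$. Passing to the limit in (1) gives
$$|\tilde F(x)-\tilde F(y)|\le C(R)\,\|S(x)-S(y)\|\qquad\text{if }\|S(x)\|,\|S(y)\|<R.\tag{4}$$

Now suppose that $w$, $w'$ and $w+w'$ belong to $X$. Then $B(w,w')$ exists by polarisation. Hence $B$ is defined, symmetric and bilinear on the linear space
$$L=\mathbb Rw+\mathbb Rw'+H.$$
Thus $L\subset X$, and
$$S(x+y)-S(x)=\big(y,\ 2B(x,y)+B(y,y)\big)\qquad(x,y\in L).\tag{5}$$
Expanding $S(aw+bw'+h)$ by bilinearity and using (3) and (4), we see that
$$(a,b,h)\longmapsto\tilde F(aw+bw'+h)\quad\text{is continuous on }\mathbb R^2\times H.\tag{6}$$
The case $w=w'=0$ gives part 1 of the theorem. The case $w'=0$ gives part 2.

## 3. Tails are negligible

From now on, $w$ and $w'$ are independent Brownian motions. Since $(w+w')/\sqrt2$ is also a Brownian motion, almost surely $w,w',w+w'\in X$. We work on this event, so that Section 2 applies. Note that $T_mL\subset L$.

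**Lemma 1.** *There is a deterministic sequence of integers $m\to\infty$ along which, almost surely, the following holds. For every finite-dimensional subspace $V\subset L$,*
$$\tilde F(x+T_my)\to\tilde F(x)\qquad\text{uniformly for }x,y\text{ in bounded subsets of }V.$$

*Proof.* By (5),
$$S(P_mw\pm T_mw)-S(P_mw)=\big(\pm T_mw,\ \pm2B(P_mw,T_mw)+B(T_mw,T_mw)\big).$$
With the plus sign this is $S(w)-S(P_mw)$, which tends to $0$ almost surely. The pairs $(P_mw,T_mw)$ and $(P_mw,-T_mw)$ have the same law. So with the minus sign the expression tends to $0$ in probability. Adding and subtracting gives
$$B(P_mw,T_mw)\to0,\qquad B(T_mw,T_mw)\to0$$
in probability, for the norm $\|\cdot\|_{p/2}$.

The same holds for the Brownian motions $w'$ and $(w+w')/\sqrt2$. Polarisation therefore gives $B(T_mw,T_mw')\to0$ in probability. Also, the pairs $(P_mw,T_mw')$ and $(P_mw',T_mw)$ have the same law as $(P_mw,T_mw)$. Writing $x=P_mx+T_mx$, we conclude that
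$$B(x,T_my)\to0,\qquad B(T_mx,T_my)\to0\tag{7}$$
in probability for all $x,y\in\{w,w'\}$. Choose a subsequence along which these finitely many limits hold almost surely.

If $x$ or $y$ is in $H$, then (7) follows from (3). By bilinearity, almost surely (7) holds for all $x,y\in L$. In addition, $\|T_my\|_p\to0$ for $y\in L$, because $L\subset X$. Expanding in a basis of $V$ shows that these three limits are uniform on bounded subsets of $V$.

By (5), $S(x+T_my)-S(x)\to0$ uniformly on such subsets. Since $S$ is bounded on them, (4) completes the proof. ∎

**Proof that $U_F\ne\emptyset$ if and only if $\mu(U)>0$.** If $x\in U$, then $P_nx\in U_F$ for large $n$.

Conversely, let $h\in U_F$, and fix a countable dense set $Q\subset H$. By Lemma 1, almost surely
$$w+(h-P_mw)=h+T_mw\in U\quad\text{for some }m.$$
So the set $\{g\in H:w+g\in U\}$ is almost surely nonempty. It is open by part 2, so it meets $Q$. Hence $\mathbb P(w+g\in U)>0$ for some $g\in Q$, and the Cameron–Martin formula gives $\mu(U)>0$. ∎

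## 4. Joining two points of the domain

Assume from now on that $U_F$ is nonempty and connected. Let $I=[0,\pi/2]$ and
$$r_\theta=w\cos\theta+w'\sin\theta\qquad(\theta\in I).$$
A *loop* is a continuous, piecewise $C^1$ map $k:I\to H$ with $k_0=k_{\pi/2}=0$. For every loop $k$, the curve $r+k$ runs from $w$ to $w'$. Define the events
$$A=\{w\in U,\ w'\in U\},\qquad G_k=\{r_\theta+k_\theta\in U\text{ for all }\theta\in I\}\subset A.$$
By (6), $G_k$ is the event that the infimum of $\tilde F(r_\theta+k_\theta)$ over rational $\theta\in I$ is positive. It is therefore measurable.

The loops form a subset of the separable metric space $C(I;H)$. Fix a sequence of loops $k^1,k^2,\dots$ that is dense in this subset.

**Lemma 2.** *Up to a null set, $A=\bigcup_jG_{k^j}$.*

*Proof.* Fix $w,w'\in U$ for which the conclusion of Lemma 1 holds. All indices $n,m$ below are taken from the sequence of that lemma.

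*Step 1: a polygonal curve.* By Lemma 1, $\tilde F(w-tT_nw)\to\tilde F(w)>0$ uniformly in $t\in[0,1]$. So for large $n$, the segment from $w$ to $P_nw$ lies in $U$. The same is true for $w'$. Fix such an $n$.

The points $P_nw$ and $P_nw'$ belong to $U_F$. This set is open and connected in $H$, so it contains a polygonal curve joining them. Adding the two segments, we obtain a polygonal curve $\gamma:I\to U\cap L$ from $w$ to $w'$. By (6), $\min_\theta\tilde F(\gamma_\theta)>0$.

*Step 2: replacing its tail.* The curves $\gamma$ and $r$ lie in a bounded subset of a finite-dimensional subspace of $L$, namely the span of the vertices of $\gamma$. By Lemma 1, for large $m$,
$$\gamma_\theta+T_m(r_\theta-\gamma_\theta)\in U\qquad\text{for all }\theta\in I.$$
This curve equals $r+k$, where $k=P_m(\gamma-r)$. Since $\gamma$ and $r$ have the same endpoints, $k$ is a loop.

*Step 3: passing to the fixed sequence.* By (6), the set $\{(\theta,h):r_\theta+h\in U\}$ is open in $I\times H$. It contains the compact graph of $k$. Hence it contains the graph of every loop uniformly close enough to $k$, and in particular the graph of some $k^j$. ∎

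## 5. The weak Poincaré inequality

**Lemma 3.** *For every deterministic loop $k$ and every cylindrical function $f$,*
$$\mathbb E\big[1_{G_k}|f(w)-f(w')|\big]\le c(k)\Big(\int_U|Df|_H^2\,d\mu\Big)^{1/2},$$
*where*
$$c(k)=\int_I\big(1+|\dot k_\theta|_H\big)\,e^{|k_\theta|_H^2/2}\,d\theta<\infty.$$

*Proof.* Put $z_\theta=r_\theta+k_\theta$; dots denote derivatives in $\theta$. By the fundamental theorem of calculus,
$$1_{G_k}|f(w)-f(w')|\le\int_I1_U(z_\theta)\,\big|df(z_\theta)[\dot r_\theta+\dot k_\theta]\big|\,d\theta.$$
For fixed $\theta$, the paths $r_\theta$ and $\dot r_\theta=-w\sin\theta+w'\cos\theta$ are independent Brownian motions. Given $r_\theta$, the variable $df(z_\theta)[\dot r_\theta]$ is therefore centred Gaussian with variance $|Df(z_\theta)|_H^2$. So the expectation of the integrand is at most
$$\big(1+|\dot k_\theta|_H\big)\,\mathbb E\big[1_U(z_\theta)|Df(z_\theta)|_H\big]=\big(1+|\dot k_\theta|_H\big)\int_U|Df|_H\,\rho_{k_\theta}\,d\mu.\tag{8}$$
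Apply the Cauchy–Schwarz inequality and integrate over $\theta$. ∎

**Proof of (2).** Put
$$\alpha=\mu(U),\qquad c_N=\sum_{j\le N}c(k^j),\qquad\varepsilon_N=\mathbb P\Big(A\setminus\bigcup_{j\le N}G_{k^j}\Big).$$
By Lemma 2, $\varepsilon_N\downarrow0$.

Let $f$ be cylindrical and $M=\|f\|_\infty$. Almost surely on $A$ we have $|f(w)-f(w')|\le2M$. Lemma 3 gives
$$\operatorname{Var}_{\mu_U}(f)=\frac1{2\alpha^2}\,\mathbb E\big[1_A(f(w)-f(w'))^2\big]\le\frac{c_N}{\alpha^{3/2}}\,M\sqrt{\mathcal E(f)}+\frac{2\varepsilon_N}{\alpha^2}\,M^2.$$
Let $N=N(\delta)$ be the least positive integer with $\varepsilon_N\le\delta\alpha^2/4$. The second term is then at most $\delta M^2/2$. Applying $Mb\le\delta M^2/2+b^2/(2\delta)$ to the first term, we obtain (2) with the nonincreasing function
$$\xi(\delta)=\frac{c_{N(\delta)}^2}{2\delta\alpha^3}.$$

Finally, let $f\in\mathrm D(\mathcal E)$. We may assume that $M=\|f\|_\infty<\infty$. Take cylindrical $f_n\to f$ in $L^2(\mu_U)$ with $\mathcal E(f_n)\to\mathcal E(f)$. For $M'>M$, choose $\psi\in C_b^\infty(\mathbb R)$ with $|\psi|\le M'$, $|\psi'|\le1$, and $\psi(t)=t$ on $[-M,M]$.

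The functions $\psi(f_n)$ are cylindrical, converge to $f$ in $L^2(\mu_U)$, and satisfy $\mathcal E(\psi(f_n))\le\mathcal E(f_n)$. Apply (2) to them, let $n\to\infty$, and then let $M'\downarrow M$. This completes the proof of the theorem. ∎

## 6. A by-product: the $L^1$ inequality

This section is not needed for the theorem.

**Corollary.** *Suppose that (1) holds and that $U_F$ is nonempty and connected. For every $\delta>0$ there is $K(\delta)<\infty$ such that all cylindrical functions $f$ satisfy*
$$\int\Big|f-\int f\,d\mu_U\Big|\,d\mu_U\le K(\delta)\int|Df|_H\,d\mu_U+\delta\|f\|_\infty.$$

*Proof.* Each loop constructed in Step 2 of Lemma 2 takes its values in some $P_mW$. So Lemma 2 remains true if $(k^j)$ is a dense sequence in the class of loops with this property. For such a loop $k$, fix a corresponding $m$. The Cameron–Martin density is then
$$\rho_{k_\theta}(x)=\exp\big(\langle P_mx,k_\theta\rangle_H-\tfrac12|k_\theta|_H^2\big)\le\exp\big(\tfrac12|P_mx|_H^2\big).$$

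For $R\in\mathbb N$, let $G_{k,R}=G_k\cap\{\sup_\theta|P_m(r_\theta+k_\theta)|_H\le R\}$. Repeat the derivation of (8) with $U\cap\{x:|P_mx|_H\le R\}$ in place of $U$. This gives
$$\mathbb E\big[1_{G_{k,R}}|f(w)-f(w')|\big]\le e^{R^2/2}\int_I\big(1+|\dot k_\theta|_H\big)\,d\theta\;\int_U|Df|_H\,d\mu.$$

The countably many events $G_{k^j,R}$ cover $A$ up to a null set. So finitely many of them cover $A$ up to probability $\delta\alpha^2/2$. The left side of the asserted inequality is at most $\alpha^{-2}\,\mathbb E[1_A|f(w)-f(w')|]$. Sum the last estimate over those finitely many events, and use $|f(w)-f(w')|\le2\|f\|_\infty$ on the rest of $A$. ∎
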